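\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\F}{\mathcal{F}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\Sp}{\mathrm{Ex_{sp}}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\mathrm{T}}
\newcommand{\Kb}[1]{\overline{K_{#1}}}

\title{On the sharp threshold for spectral extremal graphs to be edge extremal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\F$ be a finite family of graphs with minimum chromatic number $r+1\ge3$. Write $\Ex(n,\F)$ and $\Sp(n,\F)$ for the sets of $n$-vertex $\F$-free graphs of largest size and of largest spectral radius. Wang, Kang and Xue proved that $\Sp(n,F)\subseteq\Ex(n,F)$ for large $n$ if the extremal graphs are Tur\'an graphs plus $O(1)$ edges. We prove a sharp theorem that contains this result and its extensions by Fang, Tait and Zhai, by Byrne, and by Fang, Goryainov, Krotov, Lin and Zhai. Let $q$ be the largest order of a graph whose join with every $r$-partite graph is $\F$-free, and let $R$ be a densest such graph of order $q$. If some extremal graph is a join $R\vee H'$ with $e(H')\le e(T_{n-q,r})+(c-\varepsilon)n$, then $\Sp(n,\F)\subseteq\Ex(n,\F)$ for large $n$. Here $c=\frac{2r-1}{2r^2}$, except that $c=\frac14$ when $r=2$ and $n-q$ is even. These constants are best possible for all $r$ and $q$. In particular, we disprove a conjecture of Byrne and settle the last case of a problem of Fang, Tait and Zhai.
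\end{abstract}

{\bf Key words:} Spectral radius; Spectral extremal graph; Tur\'an graph; Join.

\section{Introduction}

Let $\F$ be a finite family of graphs. A graph is {\sl $\F$-free} if none of its subgraphs is isomorphic to a member of $\F$. The {\sl Tur\'an number} $\ex(n,\F)$ is the largest size of an $\F$-free graph of order $n$, and $\Ex(n,\F)$ is the set of graphs attaining it. We drop the braces when $\F=\{F\}$. Tur\'an \cite{Turan} proved that the only member of $\Ex(n,K_{r+1})$ is the balanced complete $r$-partite graph $T_{n,r}$. More generally, if $\chi(\F):=\min_{F\in\F}\chi(F)=r+1$, then $\ex(n,\F)=e(T_{n,r})+o(n^2)$ by the theorem of Erd\H{o}s, Stone and Simonovits \cite{ES46,ES66}.

The spectral version of the problem asks for the set $\Sp(n,\F)$ of $n$-vertex $\F$-free graphs with the largest spectral radius. Its members are known to be edge extremal for cliques \cite{Nik07} and for friendship graphs \cite{CFTZ}. Cioab\u{a}, Desai and Tait \cite{CDT} conjectured a common explanation, which Wang, Kang and Xue established.

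\begin{theorem}[Wang et al. \cite{WKX}]\label{wkx}
Let $r\ge2$. If the graphs in $\Ex(n,F)$ arise from $T_{n,r}$ by adding $O(1)$ edges, then $\Sp(n,F)\subseteq\Ex(n,F)$ for all large $n$.
\end{theorem}

This theorem has been extended in two directions. The first allows a linear number of extra edges. Fang, Tait and Zhai \cite{FTZ} obtained the inclusion when $\ex(n,\F)<e(T_{n,r})+\lfloor\frac n{2r}\rfloor$. They asked for the largest $c(r)$ such that $\ex(n,\F)\le e(T_{n,r})+(c(r)-\varepsilon)n$ is sufficient for every $\varepsilon>0$. Byrne \cite{Byrne} determined $c(r)$ for $r\ge3$; his formula simplifies to $\frac{2r-1}{2r^2}$. He also showed that $c(2)\in\{\frac14,\frac13\}$ and predicted the larger value.

\begin{conjecture}[Byrne \cite{Byrne}]\label{conj}
If $\chi(\F)=3$ and $\ex(n,\F)\le e(T_{n,2})+Qn$ with $Q<\frac13$, then $\Sp(n,\F)\subseteq\Ex(n,\F)$ for all large $n$.
\end{conjecture}

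The second direction allows vertices of nearly full degree. Let $\chi(\F)=r+1\ge 3$, let $\vee$ denote the join, and let $K_r(m)=T_{rm,r}$. Define $q=q(\F)$ as the largest integer such that $\Kb{q}\vee K_r(m)$ is $\F$-free for every $m$. A {\sl cap} is a graph $R$ of order $q$ such that $R\vee K_r(m)$ is $\F$-free for every $m$. A cap is {\sl maximum} if no cap has more edges. Building on work of Zhang \cite{Zhang}, Fang, Goryainov, Krotov, Lin and Zhai \cite{FGKLZ} proved the inclusion for families whose decomposition family is {\sl matching-good}. This means that the decomposition family contains a matching and that, for all large $n$, some extremal graph is $R\vee H'$, where $H'$ differs from $T_{n-q,r}$ in $O(1)$ edges and $R$ is extremal for a certain family $\mathcal B(\F)$. By the definition of $\mathcal B(\F)$ every cap is $\mathcal B(\F)$-free, so their $R$ is a maximum cap.

Our main theorem covers both directions at once. Put
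\[
c(r,m)=\begin{cases}\frac14,&\text{if $r=2$ and $m$ is even},\\[1mm] \frac{2r-1}{2r^2},&\text{otherwise}.\end{cases}
\]

\begin{theorem}\label{main}
Let $\F$ be a finite family with $\chi(\F)=r+1\ge3$ and $q(\F)=q$, let $\varepsilon>0$, and let $n$ be sufficiently large. If $\Ex(n,\F)$ contains a graph $R\vee H'$ in which $R$ is a maximum cap and
\[
e(H')\le e(T_{n-q,r})+\big(c(r,n-q)-\varepsilon\big)n,
\]
then $\Sp(n,\F)\subseteq\Ex(n,\F)$.
\end{theorem}

Under the hypotheses of \cite{WKX,FTZ,Byrne} we have $q=0$, so $R$ has no vertices and Theorem \ref{main} applies. For $r=2$, $q=0$ and odd $n$, it raises the known constant from $\frac14$ to $\frac38$. For $q\ge1$, it removes the matching condition of \cite{FGKLZ} and replaces the $O(1)$ extra edges by linearly many. The main step is the next theorem, which puts no bound on $e(H')$.

\begin{theorem}\label{deficit}
Let $\F$, $r$ and $q$ be as above. There is a constant $C$ such that the following holds for all large $n$. If $\Ex(n,\F)$ contains a graph $R\vee H'$ with $|V(R)|=q$, then every $G\in\Sp(n,\F)$ has at least $\ex(n,\F)-C$ edges and has $q$ vertices of degree at least $n-C$.
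\end{theorem}

The constant in Theorem \ref{main} is optimal in every case. Part (b) below, for $r\ge3$ and $q=0$, is due to Byrne \cite{Byrne}.

\begin{theorem}\label{sharp}
Let $q\ge0$, and let either
\begin{center}
{\rm(a)} $r=2$, $c=\frac14$ and $\rho=0$; \qquad or \qquad {\rm(b)} $r\ge2$, $c=\frac{2r-1}{2r^2}$ and $\rho=1$.
\end{center}
There is a finite family $\F$ with $\chi(\F)=r+1$ and $q(\F)=q$ that has the following properties. For large $n$, every graph in $\Ex(n,\F)$ is of the form $K_q\vee H'$ with $e(H')=e(T_{n-q,r})+cn+O(1)$. For infinitely many $n$ with $n-q\equiv\rho\pmod r$, we have $\Sp(n,\F)\cap\Ex(n,\F)=\varnothing$. In case {\rm(a)}, $\F$ consists of a single graph.
\end{theorem}

Taking $q=0$ in Theorems \ref{main} and \ref{sharp}(a) completes the problem of Fang, Tait and Zhai.

\begin{corollary}
We have $c(2)=\frac14$. Conjecture \ref{conj} is false, even for a single forbidden graph, but it is true for odd $n$.
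\end{corollary}

Theorem \ref{main} also extends a result of Ni, Wang and Kang \cite{NWK} on the disjoint union $sF$ of $s$ copies of $F$, in which $\ex(n,F)=e(T_{n,r})+O(1)$ is assumed.

\begin{corollary}\label{disjoint}
Let $\chi(F)=r+1\ge3$ and $\varepsilon>0$, and suppose that $\ex(n,F)\le e(T_{n,r})+(c(r,n)-\varepsilon)n$ for all large $n$. Then for every $s\ge1$ we have $\Sp(n,sF)\subseteq\Ex(n,sF)$ for all large $n$.
\end{corollary}

For example, let $F$ be the $r$th power of the path $P_{2r+1}$, where $r\ge3$. By a theorem of Yuan \cite{Yuan} (see \cite{Byrne}), one extremal graph for $F$ is $T_{n,r}$ with a matching in one class, so Corollary \ref{disjoint} applies. For $s\ge2$, none of the earlier inclusion theorems quoted above covers $sF$.

Finally, the word ``maximum'' cannot be deleted from Theorem \ref{main}.

\begin{proposition}\label{cap}
There is a finite family $\F$ with $\chi(\F)=3$ and $q(\F)=2$ such that, for all large $n$, every graph in $\Ex(n,\F)$ is $\Kb2\vee H'$ with $e(H')=e(T_{n-2,2})+2$, and $\Sp(n,\F)\cap\Ex(n,\F)=\varnothing$.
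\end{proposition}

\section{Notation and Preliminaries}

For a graph $G$ we write $V$ for its vertex set, $A(G)$ for its adjacency matrix and $\lambda(G)$ for its spectral radius. The neighborhood and the degree of $v$ are $N(v)$ and $d(v)$, and $d_S(v)=|N(v)\cap S|$. The complete multipartite graph with classes $V_1,\dots,V_r$ is $K(V_1,\dots,V_r)$. For a vector $\bx$ put $\bx(S)=\sum_{v\in S}x_v$. The all-ones vector and matrix are $\one$ and $J$.

Throughout, $\chi(\F)=r+1\ge3$, $q=q(\F)$, and $t$ is an upper bound for the orders of the members of $\F$. Then $\Kb{q+1}\vee K_r(t)$ is not $\F$-free. We put
\[
d_0=\Big(1-\frac1r\Big)n,\qquad D(G)=\sum_{v\in V}(d(v)-d_0)^2 .
\]
A failure of one of our statements would give a sequence of counterexamples with $n\to\infty$. We therefore work with sequences of graphs, pass to subsequences freely, and use $O(\cdot)$ and $o(\cdot)$ along the sequence.

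\begin{lemma}[Erd\H{o}s \cite{Erdos68}, Simonovits \cite{Sim68}, Nikiforov \cite{Nik09}]\label{stab}
If $G$ is an $n$-vertex $\F$-free graph with $e(G)\ge e(T_{n,r})$ or $\lambda(G)\ge\lambda(T_{n,r})$, then $G$ differs from a copy of $T_{n,r}$ in $o(n^2)$ edges.
\end{lemma}

\begin{lemma}[Erd\H{o}s \cite{Erdos59}]\label{girth}
For every $t$ there is $\gamma>0$ such that, for all large $m$, some graph with $m$ vertices and at least $m^{1+\gamma}$ edges has no cycle of length at most $t$.
\end{lemma}

The next lemma expresses the spectral radius of a graph near $T_{n,r}$ through its degrees. Related expansions, for more special graphs, appear in \cite{Byrne,WL,ZhangW}.

\begin{lemma}\label{expand}
Let $1\le h=o(n)$. Suppose that $V=V_1\cup\dots\cup V_r$ is a partition with $|V_i|=n/r+O(h)$ and that $G$ differs from $K(V_1,\dots,V_r)$ in $O(hn)$ edges. Let $\bx$ be a nonnegative eigenvector for $\lambda=\lambda(G)$ with $\bx(V)=n$. Then $\max_v x_v\le3$, $\lambda=d_0+O(h)$, $\|\bx-\one\|_1=O(h)$, and
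\[
n\lambda=2e(G)+\frac{D(G)}{d_0}+O(h^2).
\]
\end{lemma}

\begin{proof}
Put $E=A(G)-A(K(V_1,\dots,V_r))$, $n_i=|V_i|$, $s_i=\bx(V_i)$ and $\by=\bx-\one$. We have $\lambda\ge2e(G)/n>n/3$ and $\lambda x_v\le n$. Hence $x_v\le3$ and $\|E\bx\|_1=O(hn)$. For $v\in V_i$,
\begin{equation}\label{eig}
\lambda x_v=n-s_i+(E\bx)_v .
\end{equation}
Summing over $V_i$ gives $(\lambda+n_i)s_i=nn_i+O(hn)$, so $s_i=\frac{n^2/r}{\lambda+n/r}+O(h)$. As $\sum_i s_i=n$, it follows that $s_i=n/r+O(h)$ and $\lambda=d_0+O(h)$. Now \eqref{eig} reads $\lambda y_v=(E\bx)_v+O(h)$, and so $\|\by\|_1=O(h)$. Consequently
\[
\lambda y_v=d(v)-\lambda+(A(G)\by)_v=d(v)-d_0+O(h).
\]
Since $\by(V)=0$ and $\sum_v|d(v)-d_0|=O(hn)$, we obtain
\[
n\lambda=\sum_vd(v)x_v=2e(G)+\sum_v(d(v)-d_0)y_v=2e(G)+\frac{D(G)}{\lambda}+O(h^2).
\]
Finally $D(G)=O(hn^2)$, so replacing $\lambda$ by $d_0$ in the denominator costs $O(h^2)$.
\end{proof}

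For finer comparisons, define
\[
\Psi_\mu(G)=\one^\tr\big(\mu I+J-A(G)\big)^{-1}\one,\qquad w_\mu(X)=\one^\tr\big(\mu I-A(X)\big)^{-1}\one .
\]
The function $w_\mu$ is the coronal of \cite{MM}. For $\mu>\lambda(X)$ it equals $\sum_{\ell\ge0}W_\ell\,\mu^{-\ell-1}$, where $W_\ell$ counts the walks of length $\ell$ in $X$. The following lemma is standard; compare \cite{ZhangW}.

\begin{lemma}\label{psi}
If $\mu I+J-A(G)$ is positive definite, then $\Psi_\mu(G)-1$ and $\lambda(G)-\mu$ have the same sign. If $G=X_1\vee\dots\vee X_s$ and $\mu>\max_i\lambda(X_i)$, then this matrix is positive definite and
\[
\Psi_\mu(G)=\sum_{i=1}^s\Big(1-\frac1{1+w_\mu(X_i)}\Big).
\]
\end{lemma}

\begin{proof}
Let $M=\mu I+J-A(G)$ and $\mathbf u=M^{-1/2}\one$. Then $\mu I-A(G)$ is congruent to $I-\mathbf u\mathbf u^\tr$, whose least eigenvalue is $1-\Psi_\mu(G)$. For a join, $M$ is block diagonal with blocks $M_i=\mu I-A(X_i)+J$, and $M_i^{-1}\one=(\mu I-A(X_i))^{-1}\one/(1+w_\mu(X_i))$.
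\end{proof}

\section{Proof of Theorem \ref{deficit}}

The plan is as follows. We first find a bounded set $W$ outside which the graph is nearly complete $r$-partite at every vertex. We then show that the vertices of $W$ share a degree surplus of at most $qn/r+o(n)$. By Lemma \ref{expand}, the spectral radius rewards the squares of the surpluses, and this forces the whole surplus onto $q$ vertices. A second use of the same estimate reduces the errors to $O(1)$. The opening steps follow the stability and vertex replacement method of \cite{WKX,FTZ}. For spectral extremal graphs, the minimum degree bound in Lemma \ref{mindeg} is due to Zhang \cite{Zhang}.

We treat the two extremal problems together. Let either $G\in\Ex(n,\F)$ and $\bx=\one$, or $G\in\Sp(n,\F)$ and $\bx$ a nonnegative eigenvector for $\lambda(G)$ with $\bx(V)=n$. By Lemma \ref{stab}, there are $\xi=\xi(n)\to0$ with $\xi n\ge1$ and a balanced partition $U_1,\dots,U_r$ such that $G$ and $K(U_1,\dots,U_r)$ differ in at most $\xi^2n^2/2$ pairs. Call a vertex {\sl typical} if it lies in at most $\xi n$ of these pairs. All but at most $\xi n$ vertices are typical. Choosing typical vertices greedily, class by class, we see that
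\begin{equation}\label{greedy}
\text{if $S_i\subseteq U_i$ and $|S_i|\ge2rt\xi n$ for all $i$, then $G$ has a $K_r(t)$ with $i$th class in $S_i$.}
\end{equation}
To {\sl rewire $v$ to $S\subseteq V\setminus\{v\}$} is to replace the neighborhood of $v$ by $S$.

\begin{lemma}\label{mindeg}
If rewiring $v$ to $S$ gives an $\F$-free graph, then $\bx(N(v))\ge\bx(S)$. Moreover, $\frac12\le x_v\le3$ and $d(v)\ge d_0-o(n)$ for every $v$.
\end{lemma}

\begin{proof}
The first assertion is clear if $\bx=\one$. In the spectral case, let $G'$ be the rewired graph and suppose that $\bx(S)>\bx(N(v))$. Then $\bx^\tr A(G')\bx\ge\bx^\tr A(G)\bx$. Since $\lambda(G')\le\lambda(G)$, the vector $\bx$ is also an eigenvector of $G'$ for $\lambda(G)$. This gives $\bx(S)=\lambda(G)x_v=\bx(N(v))$, a contradiction.

Lemma \ref{expand} with $h=\xi n$ gives $x_v\le3$, $\|\bx-\one\|_1=o(n)$ and $\lambda(G)=d_0+o(n)$. Let $S$ be the set of typical vertices outside $U_1\cup\{v\}$. Any $t$ vertices of $S$ have more than $t$ common neighbors in $U_1$. Thus, after rewiring $v$ to $S$, we could replace $v$ in any forbidden subgraph by an unused vertex of $U_1$. So the rewired graph is $\F$-free, and $\bx(N(v))\ge\bx(S)=d_0-o(n)$. Both lower bounds follow.
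\end{proof}

Fix a constant $0<\eta<1/(16r^2t)$ and let
\[
W=\{v\in V\mid d_{U_i}(v)\ge\eta n\text{ for all }i\in[r]\}.
\]
Put each $v\notin W$ into a class $V_i$ such that $d_{U_i}(v)<\eta n$. A typical vertex of $U_i$ goes into $V_i$, so $V_i$ and $U_i$ differ in $o(n)$ vertices. For $v\in V_i$, let $d^+(v)=d_{V_i}(v)$, and let $d^-(v)$ be the number of non-neighbors of $v$ in $\bigcup_{j\ne i}V_j$. By Lemma \ref{mindeg},
\begin{equation}\label{small}
d^+(v)\le2\eta n\quad\text{and}\quad d^-(v)\le2\eta n\qquad(v\notin W).
\end{equation}
In particular,
\begin{equation}\label{common}
\text{any at most $2rt$ vertices of $\textstyle\bigcup_{j\ne i}V_j$ have at least $\frac n{2r}$ common neighbors in $V_i$.}
\end{equation}
Let $Y$ be the set of vertices outside $W$ that have a non-neighbor in $W$.

\begin{lemma}\label{heavy}
{\rm(1)} $|W|=O(1)$ and $\sum_{w\in W}(d(w)-d_0)\le qn/r+o(n)$.

{\rm(2)} If $G$ has $q$ vertices of degree $n-o(n)$, then they form $W$, and every $v\in V_i$ has fewer than $t$ neighbors in $V_i\setminus Y$.
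\end{lemma}

\begin{proof}
(1) As $\Kb{q+1}\vee K_r(t)$ is not $\F$-free, \eqref{greedy} shows that
\begin{equation}\label{few}
\text{any $q+1$ vertices have fewer than $2rt\xi n$ common neighbors in some $U_i$.}
\end{equation}
Let $W'\subseteq W$ have bounded size, and put $p_i(w)=d_{U_i}(w)/|U_i|$. Choose $u_i\in U_i$ uniformly and independently for $i\in[r]$. By \eqref{few}, with probability $1-o(1)$ at most $q$ vertices of $W'$ are adjacent to all of $u_1,\dots,u_r$. Taking expectations,
\[
\sum_{w\in W'}\prod_{i=1}^rp_i(w)\le q+o(1).
\]
Each product is at least $\eta^r$, so $|W|\le(q+1)\eta^{-r}$ and we may take $W'=W$. It remains to note that
\[
\prod_{i=1}^rp_i(w)\ge\sum_{i=1}^rp_i(w)-(r-1)=\frac rn(d(w)-d_0)+o(1).
\]

(2) The $q$ vertices lie in $W$, and a further vertex of $W$ would contradict \eqref{few}. Hence $|Y|=o(n)$. Suppose that $v\in V_i$ has $t$ neighbors in $V_i\setminus Y$. By \eqref{common}, we can extend them to a $K_r(t)$ inside $N(v)\setminus(Y\cup W)$. Together with $W\cup\{v\}$ this gives $\Kb{q+1}\vee K_r(t)$, a contradiction.
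\end{proof}

\begin{lemma}\label{linear}
Suppose that $\ex(n,\F)\le e(T_{n,r})+O(n)$. Then

{\rm(1)} $e(G[S])\le t|S|$ for every $i$ and every $S\subseteq V_i$;

{\rm(2)} $d^-(v)\le6d^+(v)+6|W|$ for every $v\notin W$;

{\rm(3)} $|V_i|=n/r+O(1)$ for every $i$;

{\rm(4)} $n\lambda(G)=2e(G)+D(G)/d_0+O(1)$.
\end{lemma}

\begin{proof}
(1) Place a graph from Lemma \ref{girth} in one class of $T_{n,r}$. The result has more than $\ex(n,\F)$ edges. Hence $Z\vee K_{r-1}(t)$ contains a member of $\F$ for some forest $Z$ on at most $t$ vertices. By \eqref{common}, $G[V_i]$ does not contain $Z$. If $e(G[S])>t|S|$, then $G[S]$ has a subgraph of minimum degree greater than $t$, and this subgraph contains $Z$.

(2) For any $v$ and $i$, rewiring $v$ to $\bigcup_{j\ne i}V_j\setminus\{v\}$ keeps the graph $\F$-free. Indeed, by \eqref{common}, $v$ could be replaced in a forbidden subgraph by an unused vertex of $V_i$. Thus
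\begin{equation}\label{rew}
\bx(N(v))\ge\bx\Big(\bigcup_{j\ne i}V_j\setminus\{v\}\Big).
\end{equation}
For $v\in V_i$ this gives $\frac12d^-(v)\le3d^+(v)+3|W|$.

(3) Let $s_j=\bx(V_j)$. By (2), for $v\in V_j$ we have
\begin{equation}\label{nbr}
\bx(N(v))=n-s_j+O(1+d^+(v)).
\end{equation}
By (1), some $v\in V_j$ has $d^+(v)\le2t$. For this vertex, \eqref{rew} and \eqref{nbr} give $s_j\le s_i+O(1)$ for every $i$. So $s_j=n/r+O(1)$ for every $j$, which settles the case $\bx=\one$. In the spectral case, summing \eqref{nbr} over $V_j$ gives $\lambda(G)s_j=|V_j|(n-s_j)+O(n)$. Hence $|V_j|=\lambda(G)/(r-1)+O(1)$ for every $j$, and (3) follows.

(4) Add $W$ to $V_1$. By (1)--(3), Lemma \ref{expand} applies with $h=1$.
\end{proof}

Call a graph {\sl tame} if its vertex set has a partition $W,V_1,\dots,V_r$ with $|W|=q$ and $|V_i|=n/r+O(1)$ such that it differs from
\[
K:=K_q\vee K(V_1,\dots,V_r),\qquad V(K_q)=W,
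\]
in $O(1)$ pairs at each vertex. For the rest of this section, let $H=R\vee H'\in\Ex(n,\F)$ with $|V(R)|=q$.

\begin{lemma}\label{Htame}
The graph $H$ is tame with $W=V(R)$, and $\ex(n,\F)\le e(T_{n,r})+O(n)$. Every $G\in\Sp(n,\F)$ satisfies
\begin{equation}\label{key}
D(G)\ge\frac{qn^2}{r^2}+2d_0\big(\ex(n,\F)-e(G)\big)-O(n).
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{heavy}(2), applied to $H$, gives $W=V(R)$, $Y=\varnothing$ and $d^+(v)<t$ for all $v\notin W$. Hence $e(H)\le e(T_{n,r})+O(n)$, and $H$ is tame by Lemma \ref{linear}. The vertices of $R$ give $D(H)\ge q(n/r-q)^2$. Now \eqref{key} follows from $\lambda(G)\ge\lambda(H)$ and Lemma \ref{linear}(4).
\end{proof}

From now on $G\in\Sp(n,\F)$, and the partition is that of $G$. By Lemma \ref{linear}, $|d(v)-d_0|\le7d^+(v)+O(1)$ for $v\notin W$. Therefore
\begin{equation}\label{light}
\sum_{v\notin W}(d(v)-d_0)^2\le98\sum_{v\notin W}d^+(v)^2+O(n).
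\end{equation}

\begin{lemma}\label{apex}
$G$ has $q$ vertices of degree $n-o(n)$.
\end{lemma}

\begin{proof}
We may assume that $q\ge1$. By \eqref{small} and Lemma \ref{linear}(1), $\sum_{v\notin W}d^+(v)^2\le2\eta n\cdot2tn$. So the left side of \eqref{light} is at most $400t\eta n^2$. For $w\in W$ put $b_w=\max\{0,r(d(w)-d_0)/n\}\in[0,1]$. Lemmas \ref{mindeg} and \ref{heavy}(1), together with \eqref{key}, give
\[
\sum_{w\in W}b_w\le q+o(1),\qquad\sum_{w\in W}b_w^2\ge q-400r^2t\eta-o(1).
\]
Let $\alpha$ be the $q$th largest of the $b_w$, with $\alpha=0$ if $|W|<q$. The quantity $b_w(b_w-\alpha)$ is always at most $1-\alpha$, and it is positive for at most $q-1$ vertices. Thus
\[
\sum_{w\in W}b_w^2\le\alpha\sum_{w\in W}b_w+(q-1)(1-\alpha)\le q-1+\alpha+o(1),
\]
and so $\alpha\ge1-400r^2t\eta-o(1)$. For small $\eta$, this says that the $q$th largest degree of $G$ is at least $n-400rt\eta n-o(n)$. That degree does not depend on $\eta$, and $\eta$ may be taken arbitrarily small.
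\end{proof}

\begin{lemma}\label{Gtame}
$G$ is tame and $e(G)\ge\ex(n,\F)-O(1)$.
\end{lemma}

\begin{proof}
By Lemmas \ref{apex} and \ref{heavy}(2), $|W|=q$ and $p:=\sum_{w\in W}(n-1-d(w))=o(n)$. Clearly $|Y|\le p$, and
\[
\sum_{w\in W}(d(w)-d_0)^2\le\frac{qn^2}{r^2}-\Big(\frac2r-o(1)\Big)np .
\]
For $v\in V_i$ let $f(v)=d_{Y\cap V_i}(v)\le p$. Lemma \ref{heavy}(2) gives $d^+(v)\le t+f(v)$. Using also Lemma \ref{linear}(1), we get
\[
\sum_{v\notin W}f(v)=\sum_{u\in Y}d^+(u)\le t|Y|+2\sum_ie(G[Y\cap V_i])\le3tp .
\]
Hence $\sum_{v\notin W}d^+(v)^2\le2t^2n+6tp^2=O(n)+o(n)p$. Combining these bounds with \eqref{key} and \eqref{light} yields
\[
2d_0\big(\ex(n,\F)-e(G)\big)+\Big(\frac2r-o(1)\Big)np\le O(n).
\]
Both terms on the left are nonnegative, so $\ex(n,\F)-e(G)=O(1)$ and $p=O(1)$. Then $d^+(v)\le t+p=O(1)$ for all $v\notin W$, and $G$ is tame by Lemma \ref{linear}.
\end{proof}

\noindent{\bfseries Proof of Theorem \ref{deficit}.} If no constant $C$ worked, there would be a sequence of graphs $G$ along which $\ex(n,\F)-e(G)$, or $n$ minus the $q$th largest degree, tends to infinity. This contradicts Lemma \ref{Gtame}. \qed

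\section{Proof of Theorem \ref{main}}

We first show that, apart from $O(1)$ edges, both extremal graphs consist of $K$ and a packing of one class by trees of a fixed order. Next we compute the spectral radius of such graphs with an error smaller than the effect of one edge. Finally we balance the classes and compare. For $q=0$, this tree structure and the comparison of stars with paths are due to Byrne \cite{Byrne}.

A graph $X$ is {\sl admissible} if $\Kb q\vee mX\vee K_{r-1}(m)$ is $\F$-free for every $m$. It suffices to check $m=t$. Filling one class of $\Kb q\vee T_{n-q,r}$ with copies of a fixed admissible graph $X$ gives
\begin{equation}\label{lower}
\ex(n,\F)\ge e(T_{n,r})+\Big(q+\frac{e(X)}{|V(X)|}\Big)\frac nr-O(1).
\end{equation}
We say that $\F$ has {\sl type $k$} if the following two conditions hold.
\begin{itemize}
\item[(T1)] Some tree of order $k$ is admissible, but no tree of order $k+1$ and no cycle of length at most $k$ is admissible.
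\item[(T2)] The graph $\Kb q\vee tK_2\vee tK_2\vee K_{r-2}(t)$ is not $\F$-free.
\end{itemize}

\begin{lemma}\label{type}
If $Q<1/r$ and $\ex(n,\F)\le e(T_{n,r})+(q/r+Q)n$ for infinitely many $n$, then $\F$ has type $k$ for some $k$ with $\frac{k-1}{kr}\le Q$.
\end{lemma}

\begin{proof}
The graph $K_1$ is admissible. By \eqref{lower}, no cycle is admissible, and an admissible tree of order $k$ satisfies $\frac{k-1}{kr}\le Q$. Take the largest such $k$. If (T2) failed, we could put maximum matchings into two classes of $\Kb q\vee T_{n-q,r}$ and obtain an $\F$-free graph with $e(T_{n,r})+(q+1)n/r-O(1)$ edges.
\end{proof}

A tame graph $\Gamma$ is {\sl $k$-standard} if it misses $O(1)$ edges of $K$, has $O(1)$ edges inside each of $V_2,\dots,V_r$, and all but $O(1)$ vertices of $V_1$ lie in components of $\Gamma[V_1]$ that are trees of order $k$.

\begin{lemma}\label{standard}
Let $\F$ have type $k$. Every $\F$-free tame graph $\Gamma$ with $e(\Gamma)\ge\ex(n,\F)-O(1)$ is $k$-standard, after relabeling its classes.
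\end{lemma}

\begin{proof}
In a tame graph, a bounded set of vertices outside $V_j$ is completely joined to all but $O(1)$ vertices of $V_j$. Let $X$ be a fixed connected graph that is not admissible. If $\Gamma[V_i]$ had sufficiently many disjoint copies of $X$, then $t$ of them would be completely joined to $W$, and they would extend to $\Kb q\vee tX\vee K_{r-1}(t)$. So $\Gamma[V_i]$ has $O(1)$ disjoint copies of $X$. Its degrees are bounded, so only $O(1)$ of its vertices lie in copies of $X$. By (T1), all but $O(1)$ vertices of $V_i$ lie in tree components of order at most $k$.

If two classes both spanned sufficiently many edges, both would contain large matchings, and we could greedily find the graph in (T2). So we may assume that $V_2,\dots,V_r$ span $O(1)$ edges.

Let $b$ be the number of tree components of $\Gamma[V_1]$ of order less than $k$, and let $b'$ be the number of missing edges of $K$. Since $e(K)=e(T_{n,r})+qn/r+O(1)$, we have
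\[
e(\Gamma)\le e(T_{n,r})+\Big(q+\frac{k-1}k\Big)\frac nr-\frac bk-b'+O(1).
\]
Comparison with \eqref{lower} gives $b+b'=O(1)$.
\end{proof}

Put $\delta=2(k-1)/k$ and $\kappa=r/(r-1)$. For a $k$-standard graph $\Gamma$, let $a_i=|V_i|-n/r$. Let $m_1$ be the number of non-edges with exactly one end in $W$, and $m_2$ the number with both ends in $W$. Define
\[
\sigma(\Gamma)=\frac1{|V_1|}\sum_{v\in V_1}d_{V_1}(v)^2,\qquad\pi(\Gamma)=(\kappa-1)m_1+(\kappa^2-1)m_2,
\]
\[
\varphi(\Gamma)=e(\Gamma)+\frac1{2r}\sum_{i=1}^ra_i^2-\frac{\delta a_1}r+\frac{\sigma(\Gamma)}{2(r-1)}-\pi(\Gamma).
\]

\begin{lemma}\label{phi}
Let $\Gamma$ and $\Gamma'$ be $k$-standard graphs of order $n$. If $\varphi(\Gamma')-\varphi(\Gamma)$ is bounded below by a positive constant, then $\lambda(\Gamma')>\lambda(\Gamma)$ for large $n$.
\end{lemma}

\begin{proof}
Let $\mu=d_0+\beta$ with $\beta=O(1)$. We claim that, for every $k$-standard graph $\Gamma$, the matrix $M=\mu I+J-A(\Gamma)$ is positive definite and
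\begin{equation}\label{psiphi}
n^2\Psi_\mu(\Gamma)=C_0+2\varphi(\Gamma)+o(1).
\end{equation}
Here and below, $C_0,C_1,C_2$ depend only on $n,\mu,r,q,k$. By Lemma \ref{expand} we may take $\mu=\lambda(\Gamma)$. Then \eqref{psiphi} gives $\Psi_\mu(\Gamma')>\Psi_\mu(\Gamma)=1$, and Lemma \ref{psi} completes the proof.

To prove the claim, write $M=M_0-E$, where $M_0=\mu I+J-A(K)$ and $E=A(\Gamma)-A(K)$. The matrix $M_0$ is block diagonal, with blocks $\mu I+J$ on each $V_i$ and $(\mu+1)I$ on $W$. Its eigenvalues are at least $\mu$, while $E$ has operator norm $O(1)$. So $M$ is positive definite and $\|M^{-1}\|=O(1/n)$. Put $\nu=n+\beta$ and $\bz=M_0^{-1}\one$. Then $z_v=1/(\nu+a_i)$ on $V_i$, and $z_w=1/(\mu+1)=(\kappa+o(1))/n$ on $W$. As $\|\bz\|^2=O(1/n)$, the resolvent identity gives
\begin{equation}\label{three}
\Psi_\mu(\Gamma)=\one^\tr\bz+\bz^\tr E\bz+(E\bz)^\tr M_0^{-1}(E\bz)+O(n^{-3}).
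\end{equation}

We evaluate the three terms. First, $\one^\tr\bz=\frac q{\mu+1}+r-\mu\sum_i\frac1{\nu+a_i}$. Expand to second order in the $a_i$, and use $\sum_ia_i=-q$ and $2e(K)=n^2-q-\sum_i|V_i|^2$. This gives
\[
n^2\,\one^\tr\bz=C_1-\Big(1-\frac1r\Big)\sum_ia_i^2+o(1)=C_2+2e(K)+\frac1r\sum_ia_i^2+o(1).
\]

Second, $V_1$ spans $e_1=\frac{\delta n}{2r}+O(1)$ edges. Their contribution to $n^2\bz^\tr E\bz$ is
\[
\frac{2e_1n^2}{(\nu+a_1)^2}=2e_1-\frac{2\delta(\beta+a_1)}r+o(1).
\]
There are $O(1)$ further pairs in which $\Gamma$ and $K$ differ. Up to $o(1)$, such a pair contributes $\pm2$, $-2\kappa$ or $-2\kappa^2$ according as it has zero, one or two ends in $W$. Hence
\[
n^2\bz^\tr E\bz=2\big(e(\Gamma)-e(K)\big)-\frac{2\delta(\beta+a_1)}r-2\pi(\Gamma)+o(1).
\]

Third, let $g_v=d_{V_1}(v)$ for $v\in V_1$, and let $g_v=0$ elsewhere. Then $\|nE\bz-\mathbf g\|=O(1)$ and $\|\mathbf g\|=O(\sqrt n)$. On $V_1$ the inverse of $M_0$ is $\mu^{-1}(I-J/(\nu+a_1))$. Therefore
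\[
n^2(E\bz)^\tr M_0^{-1}(E\bz)=\frac1\mu\Big(|V_1|\sigma(\Gamma)-\frac{4e_1^2}{\nu+a_1}\Big)+o(1)=\frac{\sigma(\Gamma)}{r-1}-\frac{\delta^2}{r(r-1)}+o(1).
\]
Substituting the three estimates into \eqref{three} proves \eqref{psiphi}.
\end{proof}

\begin{lemma}\label{balance}
Suppose that $r\ge3$, or $k=1$, or $n-q$ is odd. Let $\Gamma\in\Ex(n,\F)\cup\Sp(n,\F)$ be $k$-standard. Then there is an $\F$-free $k$-standard graph $\Gamma^*$, with class sizes differing by at most one, such that
\[
e(\Gamma^*)=e(\Gamma),\qquad\pi(\Gamma^*)=\pi(\Gamma),\qquad\varphi(\Gamma^*)\ge\varphi(\Gamma)-o(1).
\]
\end{lemma}

\begin{proof}
Let $i\ne j$ and $g=|V_j|-|V_i|$. Put $\iota=1$ if $j=1$ and $k\ge2$, and $\iota=0$ otherwise. Choose $u\in V_j$ that is adjacent to all of $V\setminus V_j$ and has exactly $\iota$ neighbors in $V_j$. Move $u$ to $V_i$ by rewiring it to $V\setminus(V_i\cup\{u\})$. More than $t$ vertices of $V_i$ are adjacent to all of $V\setminus V_i$, so the new graph is $\F$-free. It is $k$-standard and has the same value of $\pi$. The changes in $e$ and $\varphi$ are
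\[
\Delta e=g-1-\iota,\qquad\Delta\varphi=(g-1)\Big(1-\frac1r\Big)-\iota+\frac\delta r\big([j=1]-[i=1]\big)+o(1),
\]
where $[P]$ is $1$ if $P$ holds and $0$ otherwise.

Suppose that $g\ge2+\iota$. Then $\Delta e>0$. If $k=1$, or if $\iota=1$ (so that $\delta\ge1$), then $\Delta\varphi\ge1-1/r-o(1)$. Otherwise $(g-1)(r-1)\ge2$, because $r\ge3$ or $g$ is odd, and so $\Delta\varphi\ge(2-\delta)/r-o(1)=2/(kr)-o(1)$. By Lemma \ref{phi}, the move increases both the size and the spectral radius, a contradiction. Hence $g\le1+\iota$ for all $i\ne j$.

If the classes are balanced, take $\Gamma^*=\Gamma$. If not, then $k\ge2$ and $|V_1|=|V_i|+2$ for some $i$, and every other class has size $|V_i|$ or $|V_i|+1$. One move from $V_1$ to $V_i$ balances the classes. It has $\Delta e=0$ and $\Delta\varphi=(\delta-1)/r+o(1)\ge-o(1)$.
\end{proof}

\noindent{\bfseries Proof of Theorem \ref{main}.} Consider a sequence of counterexamples in which $n$ has fixed parity. Let $H=R\vee H'$, and let $G\in\Sp(n,\F)$ satisfy $e(G)\le e(H)-1$. The hypothesis gives
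\[
\ex(n,\F)\le e(T_{n,r})+\Big(\frac qr+c(r,n-q)-\frac\varepsilon2\Big)n.
\]
By Lemma \ref{type}, $\F$ has type $k\le2r-1$, and $k=1$ if $r=2$ and $n-q$ is even. By Lemmas \ref{Htame}, \ref{Gtame} and \ref{standard}, both $G$ and $H$ are $k$-standard. Let $G^*$ and $H^*$ be given by Lemma \ref{balance}. We compare the terms of $\varphi$ for these two graphs.

The set $W$ of $G$ is completely joined to a $K_r(t)$, so $G[W]$ is a cap. Since $R$ is a maximum cap and $H$ has $m_1=0$, we get $\pi(G^*)\ge\pi(H^*)$. The graphs $G^*$ and $H^*$ have the same value of $\sum_ia_i^2$, and their values of $a_1$ differ by at most one.

If $k=1$, then $\sigma=o(1)$ for both graphs. Let $k\ge2$. Every degree $d$ in a tree of order $k$ satisfies $(d-1)(d-2)\ge0$ and $(d-1)(k-1-d)\ge0$. Summing over the tree gives $4k-6\le\sum d^2\le k(k-1)$. Thus $\sigma(G^*)-\sigma(H^*)\le(k-2)(k-3)/k+o(1)$.

Altogether, $\varphi(G^*)-\varphi(H^*)\le-1+h(k)+o(1)$, where $h(1)=0$ and
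\begin{equation}\label{hk}
h(k)=\frac{2(k-1)}{kr}+\frac{(k-2)(k-3)}{2k(r-1)}\qquad(k\ge2).
\end{equation}
The function $h$ is increasing on the positive integers, and
\[
h(2r-1)=1-\frac{3r-4}{r(r-1)(2r-1)}<1 .
\]
So $\varphi(H^*)-\varphi(G)$ is bounded below by a positive constant. Lemma \ref{phi} gives $\lambda(H^*)>\lambda(G)$, which is impossible because $H^*$ is $\F$-free. \qed

\section{Proofs of Corollary \ref{disjoint}, Theorem \ref{sharp} and Proposition \ref{cap}}

We begin with a lemma on disjoint unions. Results of this kind go back to Simonovits \cite{Sim68}; see also \cite{NWK}.

\begin{lemma}\label{union}
Let $\F_0$ be a finite family with $\chi(\F_0)=r+1$ and $q(\F_0)=0$. Let $\F$ consist of all disjoint unions of $q+1$ members of $\F_0$, with repetition allowed. Then $q(\F)=q$ and, for large $n$,
\[
\Ex(n,\F)=\{K_q\vee H'\mid H'\in\Ex(n-q,\F_0)\}.
\]
\end{lemma}

\begin{proof}
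If $H'$ is $\F_0$-free, then $K_q\vee H'$ is $\F$-free. Since $K_1\vee K_r(t)$ contains a member of $\F_0$, we get $q(\F)=q$.

Let $H\in\Ex(n,\F)$ have the partition $W,V_1,\dots,V_r$ of Section 3. Take a maximal collection of disjoint members of $\F_0$ in $H-W$; say there are $p$ of them, with vertex set $S$. By \eqref{greedy}, each $w\in W$ lies in a $K_1\vee K_r(t)$ avoiding any given bounded set of other vertices. Hence $p+|W|\le q$, and in particular $|S|\le t$.

Suppose that $|W|<q$. Delete all edges meeting $S$, and join $S$ completely to $(V_2\cup\dots\cup V_r)\setminus S$. By \eqref{small}, this loses at most $3t\eta n$ edges. The new graph has no member of $\F_0$ disjoint from $W$, since by \eqref{common} its vertices in $S$ could be replaced by unused vertices of $V_1\setminus S$. Now join one vertex $u\in V_1\setminus S$ to all other vertices. This gains at least $n/r-3\eta n$ edges, which exceeds the loss. Every member of $\F_0$ in the resulting graph meets $W\cup\{u\}$, so the graph is $\F$-free, a contradiction.

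Thus $|W|=q$ and $H-W$ is $\F_0$-free, and the lemma follows.
\end{proof}

\noindent{\bfseries Proof of Corollary \ref{disjoint}.} Since $c(r,n)<1/r$, inequality \eqref{lower} with $X=K_1$ shows that $q(F)=0$. Apply Lemma \ref{union} with $q=s-1$, and then Theorem \ref{main} with $R=K_{s-1}$. \qed

\medskip
In both parts of Theorem \ref{sharp} we put $j=q+1$, construct a family $\F_0$ with $q(\F_0)=0$, and let $\F$ be as in Lemma \ref{union}. If $\F_0$ has type $k$, then Lemmas \ref{Htame} and \ref{standard} show that its extremal graphs are $k$-standard. This gives
\begin{equation}\label{exF0}
\ex(n,\F_0)=e(T_{n,r})+\frac{k-1}{kr}\,n+O(1).
\end{equation}

\noindent{\bfseries Proof of Theorem \ref{sharp}(a).} Let $L_1=K_{1,3}$, $L_2=P_4$ and $L_3=(j+1)P_3$. Take four disjoint {\sl blocks} $K_{2j+2,2j+2}$ with sides $A_i,B_i$, where $i\in[4]$. For $i\le3$, add a copy of $L_i$ whose edges run between $B_i$ and $A_{i+1}$, and call it the $i$th {\sl link}. The fourth link consists of one edge between $A_4$ and $A_1$ and one edge between $B_4$ and $B_1$. Call the resulting graph $F$, and let $\F_0=\{F\}$. Then $\F=\{(q+1)F\}$.

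Consider a $2$-coloring of $V(F)$ that is proper on each block, and let $o_i$ be the color of $A_i$. For $i\le3$, the $i$th link is properly colored if $o_i=o_{i+1}$ and is monochromatic otherwise. The fourth link is properly colored if $o_4\ne o_1$, and otherwise has one edge in each color class. So some link is always improperly colored, and each link can be the only such link. The latter fact gives
\begin{equation}\label{contain}
F\subseteq(L_i\cup\Kb t)\vee\Kb t\quad(i\le3),\qquad F\subseteq(K_2\cup\Kb t)\vee(K_2\cup\Kb t).
\end{equation}

\noindent{\bfseries Claim 1.} If $X$ contains none of $L_1,L_2,L_3$, then $X\vee\Kb m$ is $F$-free for every $m$.

\begin{proof}
The hypothesis says that every component of $X$ has at most three vertices, and that at most $j$ components have exactly three. Suppose that $F$ embeds, and let $S$ be the independent set of vertices sent to $\Kb m$. In each block, $S$ misses one side. It must contain the whole other side, since otherwise $X$ contains $K_{1,3}$. So $S$ and its complement color every block properly. An improperly colored link now gives an edge inside $S$ or a copy of some $L_i$ in $X$, a contradiction.
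\end{proof}

By Claim 1 and \eqref{contain}, we have $\chi(F)=3$ and $q(F)=0$, and $\F_0$ has type $2$. So \eqref{exF0} holds with the coefficient $\frac14$.

Let $n=2m+q$, where $m$ is large and $m+j$ is odd. Put $\epsilon_0=1$ and $\epsilon_{\pm1}=0$. For $a\in\{-1,0,1\}$, let $X_a$ be the graph of order $m+a$ that consists of $j$ triangles, $\epsilon_a$ isolated vertices and a perfect matching on the remaining vertices. The graphs $G_a=K_q\vee X_a\vee\Kb{m-a}$ are $\F$-free.

\medskip
\noindent{\bfseries Claim 2.} $\Ex(n,\F)=\{G_0,G_1\}$.

\begin{proof}
Let $H'\in\Ex(2m,F)$. It is $2$-standard, so by \eqref{contain} the class $V_2$ is independent and $X=H'[V_1]$ contains no $L_i$. A component $K_3$, $P_3$, $K_2$ or $K_1$ contributes $3$, $1$, $0$ or $-1$, respectively, to $2e(X)-|V_1|$. Writing $|V_1|=m+a$, we get
\[
e(H')\le m^2-a^2+\Big\lfloor\frac{m+a+3j}2\Big\rfloor .
\]
As $m+3j$ is odd, the right side is largest exactly when $a\in\{0,1\}$. For these $a$, equality holds precisely for $H'=X_a\vee\Kb{m-a}$. Now apply Lemma \ref{union}.
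\end{proof}

It remains to show that $\mu:=\lambda(G_{-1})$ exceeds $\lambda(G_0)$ and $\lambda(G_1)$. The three graphs have the same value of $\varphi$ up to $o(1)$, so we use Lemma \ref{psi} directly. By Lemma \ref{expand}, $\mu=m+\beta$ with $\beta=O(1)$. Put $N=\mu+m=2\mu-\beta$ and $\theta=3j/(\mu-2)$. Then $(\mu-1)w_\mu(X_a)=m+a+\theta-\epsilon_a/\mu$. Hence $\Psi_\mu(G_a)=\frac q{\mu+1}+2-S_a$, where
\[
S_a=\frac{\mu-1}{N-1+a+\theta-\epsilon_a/\mu}+\frac\mu{N-a}.
\]
We have $\Psi_\mu(G_{-1})=1$ and $S_{-1}=1+\frac{2\beta-1}{4\mu}+O(\mu^{-2})$, so $\beta=2q+\frac12+o(1)$. The differences $S_0-S_{-1}$ and $S_1-S_{-1}$ have, respectively, the signs of
\begin{align*}
(N-2+\theta)\Big(N-1+\theta-\frac1\mu\Big)-\Big(1-\frac1\mu\Big)^2N(N+1)&=12j-4\beta+o(1),\\
(N-2+\theta)(N+\theta)-\Big(1-\frac1\mu\Big)(N^2-1)&=12j-2\beta+1+o(1).
\end{align*}
Both are positive, since $j=q+1$. Thus $\Psi_\mu(G_0)<1$ and $\Psi_\mu(G_1)<1$, as required. \qed

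\medskip
\noindent{\bfseries Proof of Theorem \ref{sharp}(b).} We adapt Byrne's idea of playing stars against paths. Let $k=2r$. Call a graph {\sl good} if, for some $\ell$, it is a subgraph of
\[
jK_k\cup\ell K_{1,k-1}\qquad\text{or of}\qquad jK_k\cup P_{k+1}\cup\ell P_k .
\]
Let $\mathcal Z$ be the set of graphs that are not good and are minimal with this property under taking subgraphs. A member of $\mathcal Z$ is either a tree of order $k+2$ or has all components of order at most $k+1$. For the latter graphs, the vectors listing the multiplicities of the components form an antichain in some $\mathbb N^d$. Such antichains are finite by Dickson's lemma \cite{Dickson}, so $\mathcal Z$ is finite. Let $\F_0$ consist of the graphs
\[
(Z\cup\Kb k)\vee K_{r-1}(k)\quad(Z\in\mathcal Z)\qquad\text{and}\qquad(K_2\cup\Kb k)\vee(K_2\cup\Kb k)\vee K_{r-2}(k).
\]

If $X$ is good, then $X\vee K(V_2,\dots,V_r)$ is $\F_0$-free. Indeed, each member of $\F_0$ is a join of $r$ factors, each of order at least $k$. In an embedding, each $V_i$ with $i\ge2$ meets at most one factor, so some factor lies inside $X$. Since $X$ has maximum degree less than $k$, no other factor meets $X$. The other $r-1$ factors therefore lie in single classes and have no edges. This forces $Z\subseteq X$ for some $Z\in\mathcal Z$, which is impossible.

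Together with $K_{1,k}\in\mathcal Z$, this shows that $\chi(\F_0)=r+1$ and $q(\F_0)=0$, and that $P_k$ is admissible. A union of many disjoint cycles, or of two disjoint trees of order $k+1$, is not good. Hence $\F_0$ has type $k$, and \eqref{exF0} holds with the coefficient $\frac{2r-1}{2r^2}$.

Let $n=rm+1+q$, where $m$ is a large multiple of $k$, and let $H'\in\Ex(rm+1,\F_0)$. As $H'$ is $k$-standard and $\F_0$-free, the classes $V_2,\dots,V_r$ are independent and $H'[V_1]$ is good. Write $|V_1|=m+1+a$. Then $H'$ has at most $e(T_{rm+1,r})-a(a+1)/2$ edges between classes. The graph $H'[V_1]$ has at least $\lceil(m+a)/k\rceil$ components, and its cycle space has dimension at most $j\binom{k-1}2$. Thus
\[
e(H')\le e(T_{rm+1,r})+m+1-\frac mk+j\binom{k-1}2+\Big(a-\Big\lceil\frac ak\Big\rceil-\frac{a(a+1)}2\Big).
\]
The last bracket is negative unless $a=0$. For $a=0$, equality holds exactly when $H'$ is $T_{rm+1,r}$ with
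\[
X=jK_k\cup P_{k+1}\cup(m/k-j-1)P_k
\]
placed in its largest class. So $H=K_q\vee H'$ is the only graph in $\Ex(n,\F)$. Let $G$ be obtained from $K_q\vee T_{rm+1,r}$ by placing
\[
X'=jK_k\cup(m/k-j)K_{1,k-1}
\]
in a class of size $m$. Then $G$ is $\F$-free and $e(G)=e(H)-1$. With $h$ as in \eqref{hk},
\[
\varphi(G)-\varphi(H)=h(2r)-1+o(1)=\frac{r-2}{2r^2}+o(1).
\]
For $r\ge3$, Lemma \ref{phi} gives $\lambda(G)>\lambda(H)$, and we are done.

Let $r=2$, so that $k=4$. Put $\mu=\lambda(G)=m+\beta$, where $\beta=O(1)$, and let $w=w_\mu(X)$ and $w'=w_\mu(X')$. The numbers of walks of length $0,1,2,\dots$ begin $4,6,12,18$ for $K_{1,3}$, and $4,6,10,16$ for $P_4$. They begin $5,8,14$ for $P_5$, and $4,12,36$ for $K_4$. Substituting $m=\mu-\beta$, we find
\begin{align*}
1+w'&=2+\frac{3/2-\beta}\mu+\frac{3-3\beta/2+6j}{\mu^2}+O(\mu^{-3}),\\
w-w'&=\frac1\mu+\frac3{2\mu^2}+\frac{7/2+\beta/2+2j}{\mu^3}+O(\mu^{-4}).
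\end{align*}
By Lemma \ref{psi}, $1=\Psi_\mu(G)=\frac q{\mu+1}+2-\frac1{1+w'}-\frac\mu{\mu+m+1}$, which gives $\beta=2q+\frac54+o(1)$. Moreover,
\[
\Psi_\mu(G)-\Psi_\mu(H)=\frac\mu{(\mu+m)(\mu+m+1)}-\frac{w-w'}{(1+w)(1+w')}
\]
has the sign of
\[
(1+w)(1+w')-\frac{(w-w')(\mu+m)(\mu+m+1)}\mu=\frac{16j-5\beta+7/4}{\mu^2}+O(\mu^{-3}).
\]
This is positive, since $j=q+1$. Hence $\lambda(H)<\mu$. \qed

\medskip
\noindent{\bfseries Proof of Proposition \ref{cap}.} Let $t=100$. Put $\Gamma_1=K_2\vee K_{t,t}$, and let $\Gamma_2$ be $\Kb2\vee K_{t,t}$ with two disjoint edges added to one class of $K_{t,t}$. In both graphs, call the two vertices outside $K_{t,t}$ the {\sl apexes}. Let $\F$ consist of all graphs on at most $t$ vertices that embed in neither $\Gamma_1$ nor $\Gamma_2$. Then $G=K_2\vee T_{n-2,2}$ is $\F$-free. So is $\Kb2\vee T_{n-2,2}$ with two disjoint edges added to one class, and this graph has $e(G)+1$ edges.

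Suppose that $\Gamma_i$ contains a complete bipartite subgraph with sides $A$ and $B$, each of size at least five. Each class of $\Gamma_i$ induces maximum degree at most one. So, apart from apexes, $A$ lies in one class and $B$ lies in the other. A vertex with five neighbors in $B$ cannot lie in the class of $B$, and likewise for $A$. In particular, a vertex with five neighbors in each of $A$ and $B$ is an apex. Hence $K_{3,5,5}\in\F$, and it follows that $\chi(\F)=3$ and $q(\F)=2$.

Let $H\in\Ex(n,\F)$ have the partition $W,V_1,V_2$ of Section 3. Choose at most three vertices of $W$ and at most three edges inside the classes. We can greedily find completely joined sets $A\subseteq V_1$ and $B\subseteq V_2$ of $20$ typical vertices each, with the following properties. Each chosen vertex of $W$ has five neighbors in both sets, and each end of a chosen edge has five neighbors in the set from the opposite class. All these vertices induce a graph that embeds in $\Gamma_1$ or $\Gamma_2$. By the previous paragraph, $|W|\le2$. Moreover, if $|W|=2$, then the classes span at most two edges in total, and they span none if $W$ is an edge.

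The graph $5K_2\vee\Kb5$ has five disjoint triangles, so it belongs to $\F$. By \eqref{common}, each $H[V_i]$ therefore has a vertex cover of size at most eight. If $|W|\le1$, then \eqref{small} gives $e(H)\le e(T_{n,2})+n/2+32\eta n+O(1)<e(G)$, a contradiction. So $|W|=2$. Since $e(H)\ge e(G)+1$, the graph $H$ is $\Kb2\vee T_{n-2,2}$ with two edges added inside the classes. Both $G$ and $H$ are $1$-standard, with $\pi(G)=0$ and $\pi(H)=3$. Thus $\varphi(G)-\varphi(H)=2+o(1)$, and Lemma \ref{phi} gives $\lambda(G)>\lambda(H)$. \qed

\end{document}
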